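\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Mb}{\mathbb M}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Qc}{\mathcal Q}
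\newcommand{\Uc}{\mathcal U}
\renewcommand{\d}{\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}[1]{[\![#1]\!]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp existence theory and non--uniqueness for type--I backward stochastic Volterra integral equations with diagonal dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multidimensional type--I backward stochastic Volterra integral equations, in a general filtration, whose generator depends on the diagonals of both $Y$ and $Z$. We prove existence on every horizon for generators that are Lipschitz in the off--diagonal variables and merely continuous, with linear growth, in the diagonal ones. The data lie in $L^p$, $1<p\le2$, and have a modulus of continuity $\rho$ in the parameter with $\int_0\rho(h)h^{-1-1/p}\d h<\infty$. For concave moduli this integral test is necessary, and the Lipschitz condition cannot be relaxed to a log--Lipschitz one. The result contains the existence part of the well--posedness theorem stated by Hern\'andez and Possama\"i. We show that the uniqueness part of that theorem is false. As an application, we construct relaxed equilibria for non--Markovian time--inconsistent control problems, with no regularity assumption on the maximisers of the Hamiltonian.
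\end{abstract}

\section{Introduction}

Backward stochastic Volterra integral equations (BSVIEs) extend the backward SDEs (BSDEs) of Pardoux and Peng \cite{PP} by letting the terminal value and the generator vary with a second time parameter. Their theory goes back to Lin \cite{Lin} and Yong \cite{Yong}. The subject of this paper is the type--I equation
\begin{equation}\label{eq:intro}
Y^s_t=\xi(s)+\int_t^Tf_r\big(s,Y^s_r,\sigma_r^\top Z^s_r,Y^r_r,\sigma_r^\top Z^r_r\big)\d r-\int_t^T{Z^s_r}^\top\d X_r-\int_t^T\d N^s_r,\quad(s,t)\in[0,T]^2,
\end{equation}
where $X$ is a continuous martingale with $\d\langle X\rangle=\sigma\sigma^\top\d t$ and $N^s$ is orthogonal to $X$. The diagonal $Z^r_r$ entered the theory through time--inconsistent control, in the work of Wang and Yong \cite{WY} and of Hern\'andez and Possama\"i \cite{HPme}, where it determines the action of a sophisticated agent. Each $Z^s$ is defined only up to a null set, so the diagonal makes sense only under some regularity in $s$. Hamaguchi \cite{Ham} defined it by means of differentiability.

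\medskip
The general equation \eqref{eq:intro} was first addressed by Hern\'andez and Possama\"i \cite{HP}. Their Theorem 4.3 asserts existence, uniqueness and stability for square--integrable data that are continuously differentiable in $(s,y,z)$, with $f$ and $\partial_sf$ Lipschitz.\footnote{Statements and numbering in \cite{HP} refer to the arXiv version of July 2020.} The proof differentiates the equation in $s$ and sets up a contraction in which the product $\partial_zf\,\partial_sZ$ is treated as a Lipschitz function of the unknowns. Lei and Pun \cite{LP} observed that this is justified essentially only for generators that are affine in the off--diagonal variables. They proved well--posedness for non--linear generators in a Brownian filtration, for smooth data with bounded Malliavin derivatives. Hern\'andez \cite{Her} treated quadratic generators with small data. To our knowledge, both existence and uniqueness under the hypotheses of \cite{HP} have remained unsettled.

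\medskip
We answer both questions. Our main result, Theorem \ref{thm:main}, gives existence and an \emph{a priori} estimate under much weaker hypotheses than those of \cite{HP}. No derivative of the data is needed, the generator need only be continuous in the diagonal variables, and square integrability is replaced by $p$--integrability for any $p\in(1,2]$. Differentiability in $s$ is replaced by a modulus of continuity $\rho$ satisfying
\begin{equation}\label{eq:dini}
\int_0^T\frac{\rho(h)}{h^{1+1/p}}\,\d h<\infty ,
\end{equation}
which for H\"older data means an exponent larger than $1/p$. Theorem \ref{thm:feedback} also allows a discontinuous dependence on the diagonal, through a measurable feedback.

\medskip
Three natural strengthenings of this result are false. Uniqueness fails under the hypotheses of \cite{HP}, for a scalar equation with a bounded Lipschitz generator (Theorem \ref{thm:nonunique}). Existence fails for every concave modulus that violates \eqref{eq:dini} (Theorem \ref{thm:dini}). It also fails if the generator is only log--Lipschitz in the off--diagonal variable $y$, even when $\xi$ is bounded and continuously differentiable (Proposition \ref{prop:log}). We do not characterise the data for which the solution is unique.

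\medskip
Non--uniqueness rules out a contraction argument, and the \emph{a priori} bounds give no compactness in $\omega$. For BSDEs with continuous generators, this obstacle has been overcome by comparison in dimension one \cite{LSM}, by a Markovian structure \cite{HLP}, or by enlarging the probability space \cite{BR}. We stay on the given space. Our approximate solutions can be pasted on $[t,T]$ along any $\Fc_t$--measurable partition and then continued backwards, and Lemma \ref{lem:selection} extracts a convergent sequence from this property. The lemma combines two known ideas, decomposable sets \cite{HU} and measurable subsequences \cite{KS}, with Bourbaki's argument for the non--emptiness of inverse limits \cite[III.7.4]{Bou}. The diagonal is controlled by Kolmogorov's chaining in a norm built from $\rho$. The test \eqref{eq:dini} is the one familiar from embeddings of $L^p$--smoothness classes into $L^\infty$, see \cite{Ul}.

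\medskip
As an application we obtain equilibria for non--Markovian time--inconsistent control of the drift, with recursive rewards (Theorem \ref{thm:eq}). The existence results in \cite{HPme,WY} need a regular maximiser of the Hamiltonian. Wang, Yu, Zhang and Zhou \cite{WYZZ} dispense with it for Markovian diffusions by passing to relaxed controls. We do so without any Markov property.

\medskip
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:main} states the existence theorems, and Section \ref{sec:sharp} contains the counterexamples. Section \ref{sec:control} treats time--inconsistent control. The existence theorems are proved in Section \ref{sec:analysis}.

\section{Preliminaries}\label{sec:prelim}

{\bf Notations:} we fix $T>0$, $p\in(1,2]$ and positive integers $d,n,m$, and we equip $\K:=\R^d\times\R^{m\times d}$ with its Euclidean norm. The length of an interval $I$ is $|I|$, and $\|\phi\|_I:=(\int_I|\phi_r|^2\d r)^{1/2}$. For a compact metric space $A$, the set $\Prob(A)$ of probability measures on $A$ carries the weak topology. The Moore--Penrose inverse of a matrix $\sigma$ is $\sigma^+$.

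\subsection{The stochastic basis}

Let $(\Omega,\Fc_T,(\Fc_t)_{t\in[0,T]},\P)$ satisfy the usual conditions, and write $\E_t:=\E[\,\cdot\,|\Fc_t]$. Let $X$ be a continuous $\R^n$--valued martingale with $\d\langle X\rangle_t=\sigma_t\sigma_t^\top\d t$, where $\sigma$ is bounded, predictable and $\R^{n\times m}$--valued. No representation property and no non--degeneracy are assumed, so the basis of \cite{HP} is a special case. For processes, `a.e.' refers to $\d t\otimes\d\P$.

\subsection{Functional spaces and norms}

We write $\|\cdot\|_p$ for the norm of $L^p(\Fc_T)$ and use the following spaces.
\begin{itemize}[leftmargin=1.2em]
\item $\Lb^{q,p}$, $q\in\{1,2\}$: progressively measurable $U$ with $\|U\|_{q,p}:=\|(\int_0^T|U_r|^q\d r)^{1/q}\|_p<\infty$.
\item $\Sb^p$: adapted c\`adl\`ag $\R^d$--valued $Y$ with $\|\sup_t|Y_t|\|_p<\infty$.
\item $\Hb^p$: predictable $\R^{n\times d}$--valued $Z$ with $\|\sigma^\top Z\|_{2,p}<\infty$. We identify $Z$ and $Z'$ if $\sigma^\top Z=\sigma^\top Z'$ a.e.
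\item $\Mb^p$: martingales $N\in\Sb^p$ with $N_0=0$ and $[N,X]=0$.
\item $\Hc^p$: jointly measurable families $(Y^s,Z^s,N^s)_{s\in[0,T]}$ that are continuous in $s$ as maps into $\Sb^p\times\Hb^p\times\Mb^p$.
\end{itemize}
We always write $\Theta:=(Y,\sigma^\top Z)$, a $\K$--valued process. A family in $\Hc^p$ \emph{has diagonal} $\theta$ if
\[
\frac1h\int_{t-h}^t\Theta^s_t\,\d s\longrightarrow\theta_t\quad\text{in $\d t\otimes\d\P$--measure as $h\downarrow0$,}
\]
and we then write $\Theta^t_t:=\theta_t$. This does not depend on the jointly measurable version. If there is a version that is continuous in $s$, the diagonal is its value at $s=t$. In particular the definition agrees with those of \cite{Ham,HP} for differentiable families.

\medskip
We recall the facts on BSDEs that we need, see for instance \cite{BPTZ}. Let $I=[t,t']$, $\eta\in L^p(\Fc_{t'})$ and $g\in\Lb^{1,p}$. Since $X$ is continuous, the orthogonal decomposition of martingales \cite[Lemma III.4.24]{JS} gives a unique $(Y,Z,N)\in\Sb^p\times\Hb^p\times\Mb^p$ on $I$ with
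\[
Y_u=\eta+\int_u^{t'}g_r\d r-\int_u^{t'}Z_r^\top\d X_r-\int_u^{t'}\d N_r,\quad u\in I.
\]
We call it the solution with terminal value $\eta$ and \emph{drift} $g$. The inequalities of Doob and of Burkholder--Davis--Gundy give
\begin{equation}\label{eq:lin}
\E_t\Big[\sup_{u\in I}|Y_u|^p+\|\Theta\|_I^p+\sup_{u\in I}|N_u-N_t|^p\Big]\le C\,\E_t\bigg[|\eta|^p+\Big(\int_I|g_r|\d r\Big)^p\bigg].
\end{equation}
As $\int_I|\Theta_r|\d r\le|I|^{1/2}\|\Theta\|_I$, two consequences follow by working on short intervals. First, a BSDE with drift $F_r(\Theta_r)$, where $F$ is $L$--Lipschitz and $F(0)\in\Lb^{1,p}$, has a unique solution. Second, if $|g|\le\beta+L|\Theta|$, then \eqref{eq:lin} holds with $\beta$ in place of $|g|$ and with $C$ depending also on $L$.

\section{Existence for type--I BSVIEs}\label{sec:main}

We are given $\Fc_T$--measurable, $\R^d$--valued random variables $(\xi(s))_{s\in[0,T]}$ and an $\R^d$--valued generator $f_r(s,w,\theta)$, where $(s,w,\theta)\in[0,T]\times\K\times\K$. The generator is measurable for the product of the progressive and Borel $\sigma$--algebras. Equation \eqref{eq:intro} reads
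\begin{equation}\label{eq:bsvie}
Y^s_t=\xi(s)+\int_t^Tf_r(s,\Theta^s_r,\Theta^r_r)\d r-\int_t^T{Z^s_r}^\top\d X_r-\int_t^T\d N^s_r .
\end{equation}

\begin{assumption}\label{A}
There are constants $L,M\ge0$, a non--decreasing $\rho:[0,T]\to[0,\infty)$ and non--negative progressively measurable processes $\kappa$ and $\kappa(s,s')$ such that, for all values of the arguments,
\begin{enumerate}
\item $|f_r(s,w,\theta)-f_r(s,w',\theta)|\le L|w-w'|$, and $\theta\mapsto f_r(s,w,\theta)$ is continuous;
\item $|f_r(0,0,\theta)|\le\kappa_r+L|\theta|$, and $\|\xi(0)\|_p+\|\kappa\|_{1,p}\le M$;
\item $|f_r(s,w,\theta)-f_r(s',w,\theta)|\le\kappa_r(s,s')+\rho(|s-s'|)(|w|+|\theta|)$, and
\[
\|\xi(s)-\xi(s')\|_p+\|\kappa(s,s')\|_{1,p}\le M\rho(|s-s'|);
\]
\item $\rho$ satisfies \eqref{eq:dini}.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:compare}
The hypotheses of {\rm\cite[Theorem 4.3]{HP}} imply Assumption {\rm\ref{A}} with $p=2$. The Lipschitz condition there makes the generator a function of $\sigma^\top z$ and $\sigma^\top v$. Since $\partial_sf$ is Lipschitz as well, we may take $\rho(h)=Ch$ and $\kappa_r(s,s')=|\int_s^{s'}|\partial_sf_r(u,0,0)|\d u|$. By Minkowski's inequality, $M$ can be chosen as a constant times
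\[
\sup_{s\in[0,T]}\Big(\|\xi(s)\|_2+\|\partial_s\xi(s)\|_2+\|f(s,0,0)\|_{1,2}+\|\partial_sf(s,0,0)\|_{1,2}\Big).
\]
\end{remark}

\begin{definition}\label{def:sol}
A solution to \eqref{eq:bsvie} is a family $(Y,Z,N)\in\Hc^p$ that has a diagonal in $\Lb^{2,p}$ and is such that, for every $s$, \eqref{eq:bsvie} holds almost surely for all $t$.
\end{definition}

For $p=2$ this is the solution space of \cite{HP}. The proofs of the next two theorems are given in Section \ref{sec:analysis}.

\begin{theorem}\label{thm:main}
Under Assumption {\rm\ref{A}}, the {\rm BSVIE} \eqref{eq:bsvie} has a solution. Every solution has a version for which $s\mapsto(\Theta^s_t,N^s_t)(\omega)$ is continuous for all $(t,\omega)$, and
\begin{equation}\label{eq:apriori}
\E\bigg[\sup_{s,t}|Y^s_t|^p+\Big(\int_0^T\sup_s|\sigma_r^\top Z^s_r|^2\d r\Big)^{p/2}+\sup_{s,t}|N^s_t|^p\bigg]\le CM^p,
\end{equation}
where $C$ depends only on $(p,T,L,\rho)$ and the dimensions.
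\end{theorem}

In control problems the diagonal acts through a feedback, which may be discontinuous. Let $A$ be a compact metric space, and let $f_r(s,w,\theta,a)$ depend measurably on an additional variable $a\in A$. We say that Assumption \ref{A} \emph{holds uniformly on $A$} if it holds for each $a$ with the same $(L,M,\rho,\kappa)$ and $f$ is jointly continuous in $(\theta,a)$. A \emph{relaxed control} is a progressively measurable $\Prob(A)$--valued process $\mu$, and we write
\[
f_r(s,w,\theta,\mu_r):=\int_Af_r(s,w,\theta,a)\mu_r(\d a).
\]
A \emph{feedback} is a map $a^\star:[0,T]\times\Omega\times\K\to A$ that is measurable for the product of the progressive and Borel $\sigma$--algebras. Following Krasovskii \cite{Kra}, we associate with it the sets of limit values
\[
A^\star_r(\theta):=\bigcap_{\eps>0}\overline{\big\{a^\star_r(\theta'):|\theta'-\theta|<\eps\big\}}.
\]

\begin{theorem}\label{thm:feedback}
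Let Assumption {\rm\ref{A}} hold uniformly on $A$, and let $a^\star$ be a feedback. Then there are a relaxed control $\mu$ and a solution $(Y,Z,N)$ to the {\rm BSVIE} with generator $f_r(s,w,\theta,\mu_r)$ such that $\mu_r\big(A^\star_r(\Theta^r_r)\big)=1$ a.e.
\end{theorem}

\begin{remark}
Estimate \eqref{eq:apriori} also gives uniqueness in the affine case. Let $f_r(s,w,\theta)=\alpha_r(s)w+F_r(s,\theta)$, where $\alpha_r(s)$ and $F_r(s,\cdot)$ are $L$--Lipschitz maps on $\K$, and $\alpha_r(s)-\alpha_r(s')$ and $F_r(s,\cdot)-F_r(s',\cdot)$ are $\rho(|s-s'|)$--Lipschitz. Take two solutions, the first with diagonal $\bar\theta$. Their difference solves the {\rm BSVIE} with $\xi=0$ and generator $\alpha_r(s)w+F_r(s,\bar\theta_r+\theta)-F_r(s,\bar\theta_r)$. These data satisfy Assumption {\rm\ref{A}} with $M=0$, so the difference vanishes.
\end{remark}

\section{Non--uniqueness and sharpness of the assumptions}\label{sec:sharp}

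In this section $d=n=m=1$, $X=B$ is a Brownian motion and the filtration is its augmented natural filtration, so that $N=0$. We write $w=(y,z)$ and $\theta=(u,v)$.

Let $\varphi_t$ be the centred Gaussian density with variance $t$. For an interval $J=[a,b)$, It\^o's formula gives
\[
\zeta_J:=\sgn(B_b-B_a)=\int_0^TH^J_r\d B_r,\qquad H^J_r:=2\varphi_{b-r}(B_r-B_a)\1_J(r).
\]
Fix a smooth $\psi:\R\to[0,1]$, supported in $[0,\frac12]$ and equal to $1$ on $[\frac18,\frac38]$, and let $\psi_J(s):=\psi((s-a)/|J|)$. For $r\in J$,
\begin{equation}\label{eq:H}
\E[H^J_r]=\sqrt{2/(\pi|J|)},\qquad0\le\psi_J(r)H^J_r\le2|J|^{-1/2}.
\end{equation}

\subsection{Failure of uniqueness}

\begin{theorem}\label{thm:nonunique}
Let $T=1$ and $\xi(s)=sB_1$. There is a bounded generator $f_r(s,z,u,v)$ such that
\begin{enumerate}
\item the gradient of $f$ in $(s,z,u,v)$ is bounded and uniformly continuous, and $\partial_sf$ is Lipschitz in $(z,u,v)$, all uniformly in $(r,\omega)$;
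\item the {\rm BSVIE} \eqref{eq:bsvie} has two different solutions, both continuously differentiable in $s$ with values in $\Sb^2\times\Hb^2$.
\end{enumerate}
These data satisfy the hypotheses of {\rm\cite[Theorem 4.3]{HP}}. Hence the uniqueness and stability assertions of that theorem do not hold as stated.
\end{theorem}

\begin{proof}
\textbf{Step 1:} the generator. Split $[1-2^{-k},1-2^{-k-1})$ into a left half $I_k$ and a right half $J_k$, both of length $\ell_k:=2^{-k-2}$. Let $J_k^\circ\subset J_k$ be the subinterval corresponding to $[\frac18,\frac38]$. It has length $\ell_k/4$, and $\psi_{J_k}=1$ on it. Let $\Qc_k$ be the partition of $I_k$ into intervals of length $\eps_k:=\ell_k^{12}$. Take a bounded smooth function $\chi$ with bounded derivatives such that $\chi(x)=x$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. With $k_0$ to be chosen below, set
\[
f_r(s,z,u,v):=\sum_{k\ge k_0}\bigg[\1_{J_k^\circ}(r)\,\ell_k\eps_k\,\chi\Big(\frac{u-rB_r}{\eps_k}\Big)\sum_{Q\in\Qc_k}\psi_Q(z)\zeta_Q+\1_{I_{k+1}}(r)\,\ell_k^2\,\psi_{J_k}(s)\chi(v-r)\bigg].
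\]
This is progressively measurable because $I_k$ precedes $J_k$. At each time at most one value of $k$ contributes. The $k$th term has gradient bounded by $C\ell_k$, and its second derivatives are bounded by a constant depending only on $k$. Since $\ell_k\to0$, the gradient of $f$ is bounded and uniformly continuous. Moreover $\partial_sf$ depends on $(z,u,v)$ only through $\chi(v-r)$, with a bounded coefficient. This proves $(i)$.

The generator vanishes at $(u,v)=(rB_r,r)$, so $(Y^s_t,Z^s_t)=(sB_t,s)$ is a solution.

\medskip
\textbf{Step 2:} a second solution. Let
\[
V_r:=\frac14\sum_{k\ge k_0}\ell_k^2\eps_k\sum_{Q\in\Qc_k}\psi_Q(r)H^Q_r .
\]
By \eqref{eq:H}, $0\le V\le\frac12$ and
\[
m_k:=\E\int_{I_k}V_r\d r=c\,\ell_k^3\eps_k^{1/2}=c\,\ell_k^9,\qquad k\ge k_0,
\]
where $c>0$ depends only on $\psi$. Choose $k_0$ so large that $\ell_k^2m_{k+1}=2^{-9}c\,\ell_k^{11}\ge\eps_k$ for all $k\ge k_0$. Let $(Y^s,Z^s)$ be the solution with terminal value $sB_1$ and drift
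\[
g^s_r:=\sum_{k\ge k_0}\bigg[\1_{J_k^\circ}(r)\,\ell_k\eps_k\sum_{Q\in\Qc_k}\psi_Q(s)\zeta_Q+\1_{I_{k+1}}(r)\,\ell_k^2\,\psi_{J_k}(s)V_r\bigg].
\]
This drift is bounded and continuously differentiable in $s$, uniformly in $(r,\omega)$. So $(Y,Z)$ has the regularity required in $(ii)$.

The variable $\int_{I_k}V_r\d r$ depends only on the increments of $B$ in $I_k$. It therefore equals $m_k+\int_0^1G^k_r\d B_r$ with $G^k$ vanishing outside $I_k$. Integrating $g^s$ over $[0,1]$, we find
\[
Z^s_r=s+\sum_{k\ge k_0}\bigg[\frac14\ell_k^2\eps_k\sum_{Q\in\Qc_k}\psi_Q(s)H^Q_r+\ell_k^2\psi_{J_k}(s)G^{k+1}_r\bigg].
\]
Hence $Z^r_r=r+V_r$ for all $r$, and $Z^s_r=s$ whenever $r\in J_k$. Also $Y^s_t=sB_t+\E_t\int_t^1g^s_r\d r$, so that
\[
Y^r_r-rB_r=\ell_k^2m_{k+1}\ge\eps_k,\qquad r\in J_k^\circ .
\]
Substituting these three identities in $f$ gives $f_r(s,Z^s_r,Y^r_r,Z^r_r)=g^s_r$. Thus $(Y,Z)$ is a solution. It differs from the first one because $V\ne0$.
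\end{proof}

\subsection{Failure of existence}

\begin{theorem}\label{thm:dini}
Let $\rho$ be continuous, concave and non--decreasing with $\rho(0)=0$, and suppose that \eqref{eq:dini} fails. Let $f$ satisfy Assumption {\rm\ref{A}}$(i)$--$(ii)$ and be independent of $(s,w)$. Then there is $\xi$ such that Assumption {\rm\ref{A}}$(i)$--$(iii)$ holds and \eqref{eq:bsvie} has no solution. If $p=2$, then $\xi$ can be taken centred Gaussian, so that $(iii)$ holds for $\xi$ in every $L^q$, $q<\infty$.
\end{theorem}

\begin{proof}
By concavity, $\rho(h)=\int\min(h,u)\,\nu(\d u)$ for a measure $\nu$ on $(0,T]$. Since
\[
\int_0^\infty\min(h,u)h^{-1-1/p}\d h=c_p\,u^{1-1/p},
\]
the failure of \eqref{eq:dini} gives $\int u^{1-1/p}\nu(\d u)=\infty$. Define
\[
k(x):=\int u^{1-1/p}\big(1-|x|/u\big)^+\nu(\d u)\quad\text{for }x\ne0,\qquad k(0):=0.
\]
Then $k$ is continuous away from $0$ and tends to $+\infty$ at $0$. The increment of step $h$ of $(1-|\cdot|/u)^+$ has $L^p(\R)$ norm at most $4u^{1/p}\min(1,h/u)$. By Minkowski's inequality, $k\in L^p(\R)$ and
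\[
\|k(\cdot+h)-k\|_{L^p(\R)}\le4\rho(h),\qquad h\in[0,T].
\]

Suppose that a solution exists, and let $\widehat Z^s$ be the integrand in the martingale representation of $\xi(s)$. The drift does not depend on $s$, so $Z^s=\widehat Z^s+Z'$ for a single $Z'\in\Hb^p$. Hence $\widehat Z$ has a diagonal in $\Lb^{2,p}$. We choose $\xi$ for which this is impossible.

If $p=2$, take $\xi(s):=\int_0^Tk(t-s)\d B_t$. Then $\widehat Z^s_t=k(t-s)$, and the averages defining the diagonal equal $h^{-1}\int_0^hk(x)\d x$, which tends to $+\infty$.

For general $p$, let $\tau$ be $\Fc_{T/3}$--measurable and uniformly distributed on $[T/3,2T/3]$. As $k$ is essentially unbounded on $(0,T/3)$, there is $\eta\in L^2(\R)$, vanishing outside $(0,T/3)$, with $k\eta\notin L^2(\R)$. Take
\[
\xi(s):=k(s-\tau)\int_{T/3}^T\eta(t-\tau)\d B_t .
\]
The stochastic integral is Gaussian and independent of $\tau$. Hence $\xi(0)\in L^p$ and $\|\xi(s)-\xi(s')\|_p\le C\rho(|s-s'|)$. The diagonal of $\widehat Z^s_t=k(s-\tau)\eta(t-\tau)$ is $(k\eta)(t-\tau)$, and this is not square--integrable in $t$ for any $\omega$.
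\end{proof}

The generator may be merely continuous in the diagonal variables, but not in the off--diagonal ones. Let $\phi(y):=y\log(1/|y|)$ for $0<|y|\le1$, and $\phi(y):=0$ otherwise. This function is bounded and has the concave modulus $\varpi(x)=C(x\wedge1)\log(\mathrm e/(x\wedge1))$, which satisfies Osgood's condition $\int_0\d x/\varpi(x)=\infty$.

\begin{proposition}\label{prop:log}
Let $T=4$ and $f_r(y,v):=\phi(y)\1_{\{r>1\}}+v\1_{\{r\le1\}}$. There is a bounded $\xi$, continuously differentiable in $s$ uniformly in $\omega$, for which \eqref{eq:bsvie} has no solution for any $p\in(1,2]$.
\end{proposition}

\begin{proof}
Let $J_k:=[\frac1{k+1},\frac1k)$ and $\xi(s):=\sum_{k\ge1}|J_k|^2\psi_{J_k}(s)\zeta_{J_k}$. Then $\xi$ is $\Fc_1$--measurable, $|\xi|\le1$, and $|\partial_s\xi|\le C|J_k|$ on $J_k$. This gives the stated regularity.

On $[1,4]$ the process $y^s_t:=\sgn(\xi(s))|\xi(s)|^{\exp(t-4)}$ solves $y^s_t=\xi(s)+\int_t^4\phi(y^s_r)\d r$. For any solution of the BSVIE, conditioning and Jensen's inequality give
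\[
\E|Y^s_t-y^s_t|\le\int_t^4\varpi\big(\E|Y^s_r-y^s_r|\big)\d r,\qquad t\in[1,4].
\]
By Osgood's lemma, $Y^s_1=y^s_1=\sum_k(|J_k|^2\psi_{J_k}(s))^\beta\zeta_{J_k}$ with $\beta:=\mathrm e^{-3}$. The drift on $[0,1]$ does not depend on $s$. As in the previous proof, the diagonal
\[
V_t:=\sum_k\big(|J_k|^2\psi_{J_k}(t)\big)^\beta H^{J_k}_t
\]
of the integrand of $Y^s_1$ must then belong to $\Lb^{2,p}$. But \eqref{eq:H} and $8\beta<1$ give
\[
\|V\|_{2,p}^2\ge\int_0^1(\E V_t)^2\d t=c\sum_k|J_k|^{4\beta}=\infty .\qedhere
\]
\end{proof}

\section{Type--I BSVIEs and time--inconsistent control}\label{sec:control}

Let $d=1$, and let $A$ be a compact metric space of actions. We consider a generator $f_r(s,w,a)$ that does not depend on $\theta$ and satisfies Assumption \ref{A} uniformly on $A$. We also require continuity at the diagonal:
\begin{equation}\label{eq:cont}
|f_r(s,w,a)-f_r(r,w,a)|\le\varpi(r-s)(\bar\kappa_r+|w|),\qquad s\le r,
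\end{equation}
where $\bar\kappa\in\Lb^{2,p}$ and $\varpi$ is non--decreasing with $\varpi(0+)=0$. Given a relaxed control $\mu$, the reward of the agent acting at time $t$ is $J(t,\mu):=Y^t_t$, where $Y^t$ solves the BSDE with terminal value $\xi(t)$ and generator $f_r(t,\cdot,\mu_r)$.

The choice $f_r(s,y,z,a)=\bar f_r(s,a)+b_r(a)\cdot z$ is the weak formulation of drift control considered in \cite{HPme,HP}. For example, one may take $\bar f_r(s,a)=\lambda(r-s)c_r(a)$, where $b$ and $c$ are bounded and continuous in $a$, and $\lambda$ has bounded variation and is continuous at $0$. The discount function $\lambda$ may thus have jumps.

We use the equilibrium condition of \cite{BKM,EL}, imposed at almost every time. Let $\nu\otimes_u\mu$ be the control equal to $\nu$ up to time $u$ and to $\mu$ afterwards.

\begin{definition}
A relaxed control $\mu$ is an equilibrium if, for Lebesgue--almost every $t\in[0,T)$,
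\[
\lim_{h\downarrow0}\frac1h\,\E\Big[\esssup_\nu J(t,\nu\otimes_{t+h}\mu)-J(t,\mu)\Big]=0,
\]
where $\nu$ ranges over all relaxed controls.
\end{definition}

\begin{theorem}\label{thm:eq}
Under the above assumptions there is an equilibrium. It can be taken $A$--valued if $a\mapsto f_r(r,w,a)$ always has a unique maximiser, or if $A$ is a convex subset of a Euclidean space and $f$ is affine in $a$.
\end{theorem}

\begin{proof}
The measurable maximum theorem \cite[Theorem 18.19]{AB} gives a feedback $a^\star$ such that $a^\star_r(\theta)$ maximises $a\mapsto f_r(r,\theta,a)$. Since $f$ is jointly continuous in $(w,a)$, every point of $A^\star_r(\theta)$ is also a maximiser. Take $\mu$ and $(Y,Z,N)$ from Theorem \ref{thm:feedback}, in the version that is continuous in $s$. Then $J(t,\mu)=Y^t_t$, and $\mu_r$ is carried by the maximisers of $f_r(r,\Theta^r_r,\cdot)$ a.e.

For $\eps>0$, let
\[
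b^\eps_r:=2L\sup_{|s-s'|\le\eps}|\Theta^s_r-\Theta^{s'}_r|+2\varpi(\eps)\Big(\bar\kappa_r+\sup_s|\Theta^s_r|\Big).
\]
By \eqref{eq:apriori}, $b^\eps\in\Lb^{2,p}$, and $b^\eps$ decreases to $0$ as $\eps\downarrow0$. Fix $t$, $h\le\eps$ and $\nu$. By maximality and \eqref{eq:cont},
\[
\Delta_r:=f_r(t,\Theta^t_r,\nu_r)-f_r(t,\Theta^t_r,\mu_r)\le b^\eps_r\quad\text{a.e. on }[t,t+h].
\]
Consider the difference $(\delta Y,\delta Z)$ of the solutions defining $J(t,\nu\otimes_{t+h}\mu)$ and $J(t,\mu)$. It has terminal value $0$ at $t+h$ and drift $\alpha_r\delta Y_r+\beta_r\cdot\sigma_r^\top\delta Z_r+\Delta_r$, where $|\alpha|,|\beta|\le L$. Let $\Gamma>0$ solve
\[
\d\Gamma_r=\Gamma_r\big(\alpha_r\d r+\beta_r^\top\sigma_r^+\d X_r\big),\qquad\Gamma_t=1.
\]
Each $\Fc_t$--conditional moment of $\sup_r\Gamma_r$ is bounded by a constant independent of $(t,h,\nu)$. It\^o's formula and H\"older's inequality therefore give
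\[
\delta Y_t=\E_t\int_t^{t+h}\Gamma_r\Delta_r\d r\le Ch\bigg(\frac1h\,\E_t\int_t^{t+h}(b^\eps_r)^p\d r\bigg)^{1/p}.
\]
The right side does not depend on $\nu$. Take the essential supremum and the expectation, and apply Jensen's inequality and Lebesgue's differentiation theorem. For almost every $t$ and every $\eps$ of the form $1/k$, the upper limit in the definition of an equilibrium is at most $C\|b^\eps_t\|_p$. This tends to $0$ with $\eps$, for almost every $t$. The choice $\nu=\mu$ shows that the lower limit is non--negative.

If the maximiser is unique, $\mu_r$ is a Dirac mass. If $f$ is affine in $a$, we replace $\mu_r$ by its barycentre.
\end{proof}

\section{Analysis of the BSVIE}\label{sec:analysis}

Throughout this section Assumption \ref{A} holds uniformly on $A$. The setting of Theorem \ref{thm:main} is the case in which $A$ is a point. The constants $C$ depend only on $(p,T,L,\rho)$ and the dimensions. Replacing $\rho(h)$ by $\rho(h)+h$, we assume that $\rho>0$ on $(0,T]$.

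Let $h_j:=2^{-j}T$, $D_j:=\{0,h_j,2h_j,\dots,T\}$ and $D:=\bigcup_{j\ge0}D_j$. Let $\Ic_j$ be the set of the $2^j$ intervals between consecutive points of $D_j$. Since $\rho$ is monotone, \eqref{eq:dini} gives
\[
\sum_{j\ge0}\lambda_j<\infty,\qquad\text{where }\lambda_j:=2^{j/p}\rho(h_j).
\]
If $I$ is cut into at most $2^j$ intervals $I'$, then $p\le2$ and H\"older's inequality give
\begin{equation}\label{eq:split}
\|\phi\|_I^p\le\sum_{I'}\|\phi\|_{I'}^p\le2^{j(1-p/2)}\|\phi\|_I^p .
\end{equation}

\subsection{Regularity in the parameter and the diagonal process}

For a normed space $E$ and a map $s\mapsto\phi^s$ from $D$ to $E$, we set
\[
\nb\phi_E^p:=|\phi^0|_E^p+\sum_{j\ge0}\lambda_j^{1-p}\sum_{[s,s']\in\Ic_j}|\phi^{s'}-\phi^s|_E^p .
\]
We write $\nb\phi$ when $E=\R^d$, $\nb\phi_I$ when $E=L^2(I;\K)$, and $\nb\phi_\infty$ when $E$ is the space of c\`adl\`ag paths with the uniform norm. The weights are chosen so that
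\begin{equation}\label{eq:weights}
\lambda_j^{1-p}\,2^j\rho(h_j)^p=\lambda_j .
\end{equation}
The inequalities \eqref{eq:split} also hold for $\nb\cdot_I$, term by term.

\begin{lemma}\label{lem:chain}
Let $\epsilon_j:=(\sum_{l\ge j}\lambda_l)^{1-1/p}$.
\begin{enumerate}
\item If $\nb\phi_E<\infty$, then $\phi$ is uniformly continuous on $D$ and $\sup_s|\phi^s|_E\le C\nb\phi_E$.
\item If $\nb\phi_I<\infty$, then $s\mapsto\phi^s_r$ is uniformly continuous on $D$ for almost every $r\in I$. Moreover, for every $j$,
\[
\big\|\sup_s|\phi^s|\big\|_I\le C\nb\phi_I,\qquad\big\|\sup_s|\phi^s|\big\|_I\le\sum_{s\in D_j}\|\phi^s\|_I+\epsilon_j\nb\phi_I .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_l^p:=\sum_{[s,s']\in\Ic_l}|\phi^{s'}-\phi^s|_E^p$. H\"older's inequality gives $\sum_{l\ge j}b_l\le\epsilon_j\nb\phi_E$. For $s\in D$, let $s_j$ be the largest point of $D_j$ not exceeding $s$. The points $s_{l-1}$ and $s_l$ are equal or adjacent in $D_l$. If $m_l$ is the largest increment of $\phi$ between adjacent points of $D_l$, it follows that
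\[
|\phi^s-\phi^{s_j}|\le\sum_{l>j}m_l,\qquad|\phi^s-\phi^{s'}|\le2\sum_{l\ge j}m_l\quad\text{if }|s-s'|\le h_j .
\]
Since $m_l\le b_l$, this proves $(i)$. For $(ii)$ we use the same bounds for each fixed $r$. The corresponding maxima $m_l(r)$ satisfy
\[
\|m_l\|_I\le\bigg(\sum_{[s,s']\in\Ic_l}\|\phi^{s'}-\phi^s\|_I^2\bigg)^{1/2}\le b_l,
\]
because $p\le2$. Summing over $l$ concludes.
\end{proof}

Let $\theta\in\Lb^{2,p}$ be $\K$--valued and let $\mu$ be a relaxed control. For each $s$, let $(Y^s,Z^s,N^s)$ solve the Lipschitz BSDE with terminal value $\xi(s)$ and drift
\[
g^s_r:=f_r(s,\Theta^s_r,\theta_r,\mu_r).
\]
We call this the family \emph{frozen at} $(\theta,\mu)$.

\begin{lemma}\label{lem:frozen}
A frozen family satisfies $\E\big[\nb Y_\infty^p+\nb\Theta_{[0,T]}^p+\nb N_\infty^p\big]<\infty$. It has a version in $\Hc^p$ for which $s\mapsto(\Theta^s_t,N^s_t)(\omega)$ is continuous for all $(t,\omega)$, and its diagonal belongs to $\Lb^{2,p}$.
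\end{lemma}

\begin{proof}
By Assumption \ref{A},
\begin{align}
|g^s_r|&\le\kappa_r+\kappa_r(0,s)+C\big(|\Theta^s_r|+|\theta_r|\big),\label{eq:g0}\\
|g^{s'}_r-g^s_r|&\le\kappa_r(s,s')+\rho(|s-s'|)\big(|\Theta^s_r|+|\theta_r|\big)+L|\Theta^{s'}_r-\Theta^s_r|.\label{eq:g1}
\end{align}
The Lipschitz form of \eqref{eq:lin} and \eqref{eq:g0} give $\sup_s\|\Theta^s\|_{2,p}<\infty$. With \eqref{eq:g1}, it then shows that the increments of $(Y,Z,N)$ in $\Sb^p\times\Hb^p\times\Mb^p$ are $O(\rho(|s-s'|))$. The first claim follows from \eqref{eq:weights}.

By Lemma \ref{lem:chain}, outside a null set we can extend $(Y^s,\sigma^\top Z^s,N^s)_{s\in D}$ continuously to $s\in[0,T]$. We set it to $0$ on that null set and recover $Z$ by applying $(\sigma^\top)^+$. Since $\rho(0+)=0$, the extension is a version of the solution for every $s$. Its diagonal is dominated by $\sup_s|\Theta^s|\in\Lb^{2,p}$.
\end{proof}

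We always use this version. We define the \emph{defect} of a frozen family by $e_r:=\theta_r-\Theta^r_r$. The solutions of the BSVIE with generator $f_r(s,w,\theta,\mu_r)$ are exactly the frozen families with zero defect.

\subsection{\emph{A priori} estimates}

For an interval $I$, let $G_I:=\nb g_{L^1(I)}^p$ and
\[
K_I:=\Big(\int_I\kappa_r\d r\Big)^p+\sum_{j\ge0}\lambda_j^{1-p}\sum_{[s,s']\in\Ic_j}\Big(\int_I\kappa_r(s,s')\d r\Big)^p,\qquad K^j:=\sum_{I\in\Ic_j}K_I .
\]
By \eqref{eq:weights}, $\E[\nb\xi^p+K^0]\le CM^p$.

Consider any family of solutions on $I=[t,t']$ with drifts $g^s$. Applying \eqref{eq:lin} at $s=0$ and to each dyadic increment, and summing with the weights, we obtain
\begin{equation}\label{eq:loc}
\nb{Y_t}^p+\E_t\nb\Theta_I^p\le C\,\E_t\big[\nb{Y_{t'}}^p+G_I\big].
\end{equation}
For a frozen family, we integrate over $I$ both \eqref{eq:g1} and the bound $|g^0_r|\le\kappa_r+L(|\Theta^0_r|+|\theta_r|)$. The Cauchy--Schwarz inequality, \eqref{eq:weights} and Lemma \ref{lem:chain}$(ii)$ then give
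\begin{equation}\label{eq:G}
G_I\le C\Big(K_I+|I|^{p/2}\big(\nb\Theta_I^p+\|\theta\|_I^p\big)\Big).
\end{equation}
Together with \eqref{eq:split}, this yields, for all $t$ and $j$,
\begin{equation}\label{eq:Gsum}
\sum_{I\in\Ic_j}G_{I\cap[t,T]}\le C\Big(K^j+h_j^{p-1}\big(\nb\Theta_{[t,T]}^p+\|\theta\|_{[t,T]}^p\big)\Big).
\end{equation}

\begin{proposition}\label{prop:apriori}
Every frozen family satisfies, for all $t\in[0,T]$,
\[
\nb{Y_t}^p+\E_t\Big[\nb\Theta_{[t,T]}^p+\|\theta\|_{[t,T]}^p\Big]\le C\,\E_t\Big[\nb\xi^p+K^0+\|e\|_{[t,T]}^p\Big].
\]
If $e=0$, it satisfies \eqref{eq:apriori}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain}$(ii)$, $\|\theta\|_I\le\|e\|_I+C\nb\Theta_I$. Insert this and \eqref{eq:G} in \eqref{eq:loc}. All terms are integrable by Lemma \ref{lem:frozen}. If $|I|$ is below a threshold depending only on the constants, we can therefore absorb $\E_t\nb\Theta_I^p$ and obtain
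\[
\nb{Y_t}^p+\E_t\big[\nb\Theta_I^p+\|\theta\|_I^p\big]\le C\,\E_t\big[\nb{Y_{t'}}^p+K_I+\|e\|_I^p\big],\qquad I=[t,t'].
\]
Iterating over a bounded number of such intervals and using \eqref{eq:split} proves the first claim.

If $e=0$, the first claim and \eqref{eq:G} give $\E[\nb\Theta_{[0,T]}^p+G_{[0,T]}]\le CM^p$. Summing \eqref{eq:lin} as for \eqref{eq:loc}, we also get $\E[\nb Y_\infty^p+\nb N_\infty^p]\le CM^p$. Now \eqref{eq:apriori} follows from Lemma \ref{lem:chain}.
\end{proof}

\subsection{Approximate solutions}

Fix a feedback $a^\star$. For $\theta\in\Lb^{2,p}$, let $Y[\theta]$, $\Theta[\theta]$ and $e[\theta]$ refer to the family frozen at $(\theta,\delta_{a^\star(\theta)})$. Uniqueness for Lipschitz BSDEs gives the following \emph{locality} property. If $\Omega'\in\Fc_t$ and $\theta=\theta'$ a.e.\ on $(t,T]\times\Omega'$, then $Y[\theta]=Y[\theta']$ on $[t,T]\times\Omega'$, and $e[\theta]=e[\theta']$ a.e.\ on that set.

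For an integrable function $\beta\ge0$, the sums $\sum_{I\in\Ic_j}(\int_I\beta)^p$ decrease to $0$, because $p>1$. By dominated convergence, $K^j$ decreases to $0$ almost surely and in $L^1$. Choose $j_l$ with $\E K^{j_l}\le4^{-l}$, and set
\[
\Lambda:=\nb\xi^p+K^0+\sum_{l\ge1}2^lK^{j_l},\qquad R_t:=\E_t[\Lambda].
\]
Then $\Lambda$ is integrable, and $K^j\le\delta_j\Lambda$ for deterministic numbers $\delta_j\to0$.

\begin{lemma}\label{lem:extend}
Let $t_0\in D$ and $\eps>0$, and let $\theta\in\Lb^{2,p}$ satisfy $\E_{t_0}\|e[\theta]\|_{[t_0,T]}^p\le R_{t_0}$. There is $\theta'\in\Lb^{2,p}$, equal to $\theta$ on $(t_0,T]$, such that
\[
\E_t\|e[\theta']\|_{[t,t_0]}^p\le\eps R_t\qquad\text{for all }t\le t_0 .
\]
\end{lemma}

\begin{proof}
Take $j$ with $t_0\in D_j$. We define $\theta'$ by backward recursion over the intervals $I=[t_1,t_2]\in\Ic_j$ contained in $[0,t_0]$. Once $\theta'$ is known on $(t_2,T]$, locality determines $Y_{t_2}:=Y_{t_2}[\theta']$, and $\E\nb{Y_{t_2}}^p<\infty$. Let $\widetilde\Theta^s$ correspond to the solution on $I$ with terminal value $Y^s_{t_2}$ and zero drift. By \eqref{eq:loc} and Lemma \ref{lem:chain}, $\widetilde\Theta$ has a version that is continuous in $s$, and its diagonal is in $\Lb^{2,p}$. Set $\theta'_r:=\widetilde\Theta^r_r$ for $r\in(t_1,t_2]$.

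Write $\Theta:=\Theta[\theta']$ and $e:=e[\theta']$. On $I$, the family $\Theta-\widetilde\Theta$ has terminal value $0$, drift $g$ and diagonal $-e$. Hence \eqref{eq:loc} and Lemma \ref{lem:chain}$(ii)$ give
\[
\E_t\|e\|_{I\cap[t,T]}^p\le C\,\E_tG_{I\cap[t,T]},\qquad t\le t_2 .
\]
We sum over $I$ using \eqref{eq:split} and \eqref{eq:Gsum}, and then apply Proposition \ref{prop:apriori}. For $t\le t_0$ we have $\E_t\|e\|_{[t_0,T]}^p\le R_t$ by locality, and so
\[
\E_t\|e\|_{[t,t_0]}^p\le C\delta_jR_t+Ch_j^{p-1}\big(R_t+\E_t\|e\|_{[t,t_0]}^p\big).
\]
The left side is finite, and the claim follows for $j$ large.
\end{proof}

Choose numbers $c_q>0$, $q\in D$, with sum $1$, and let $\gamma_t:=\sum_{q\in D,\,q>t}c_q$. Then
\begin{equation}\label{eq:gamma}
\gamma_t\ge\gamma_{t_0}+c_{t_0}\qquad\text{for }t<t_0,\ t_0\in D .
\end{equation}
Our sets of approximate solutions are
\[
\Uc_k:=\Big\{\theta\in\Lb^{2,p}:\ \E_t\|e[\theta]\|_{[t,T]}^p\le\frac{\gamma_t}kR_t\ \text{ for all }t\in D\Big\},\qquad k\ge1 .
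\]
They decrease with $k$. By Proposition \ref{prop:apriori},
\begin{equation}\label{eq:bound}
\nb{Y_t[\theta]}^p+\E_t\Big[\nb{\Theta[\theta]}_{[t,T]}^p+\|\theta\|_{[t,T]}^p\Big]\le CR_t,\qquad\theta\in\Uc_1,\ t\in D .
\end{equation}

\begin{lemma}\label{lem:paste}
Each $\Uc_k$ is non--empty. Let $t_0\in D$, let $(\Omega_l)$ be a countable $\Fc_{t_0}$--measurable partition of $\Omega$, and let $\theta^l\in\Uc_k$. Then there is $\theta'\in\Uc_k$ with $Y[\theta']=Y[\theta^l]$ on $[t_0,T]\times\Omega_l$ for every $l$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:extend} with $t_0=T$ and $\eps=c_T/k$ produces an element of $\Uc_k$.

For the second claim, let $\theta:=\1_{(t_0,T]}\sum_l\1_{\Omega_l}\theta^l$. By \eqref{eq:bound} at $t_0$, $\theta\in\Lb^{2,p}$. By locality, $\theta$ satisfies the inequality defining $\Uc_k$ for $t\ge t_0$. Let $\theta'$ be given by Lemma \ref{lem:extend} with $\eps=c_{t_0}/k$. The inequality for $t\ge t_0$ is unchanged. For $t<t_0$, \eqref{eq:split} and \eqref{eq:gamma} give
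\[
\E_t\|e[\theta']\|_{[t,T]}^p\le\frac{c_{t_0}+\gamma_{t_0}}kR_t\le\frac{\gamma_t}kR_t .
\]
So $\theta'\in\Uc_k$, and the identity for $Y$ follows from locality.
\end{proof}

\subsection{A selection lemma}

In this subsection, events that agree almost surely are identified. Let $(\tau_i)_{i\ge1}$ be a sequence in $[0,T]$. Set $\mathfrak X:=\prod_{i\ge1}\Fc_{\tau_i}$ and $\mathfrak X_k:=\prod_{i\le k}\Fc_{\tau_i}$, and let $\pi_k$ be the projection on the first $k$ coordinates.

A subset $\Qc$ of $\mathfrak X$ or of $\mathfrak X_k$ is \emph{stable} if it is non--empty and has the following property. Whenever $t$ is the time of one of the coordinates, $(\Omega_l)$ is a countable $\Fc_t$--measurable partition and $x^l\in\Qc$, there is $x\in\Qc$ such that
\[
x_i=\bigcup_l\big(x^l_i\cap\Omega_l\big)\quad\text{for every coordinate $i$ with }\tau_i\ge t .
\]
Nothing is required of the coordinates with $\tau_i<t$. Projections of stable sets are stable.

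\begin{lemma}\label{lem:selection}
Let $\mathcal P_1\supseteq\mathcal P_2\supseteq\cdots$ be stable subsets of $\mathfrak X$. There are $x^k\in\mathcal P_k$ with $\pi_kx^{k+1}=\pi_kx^k$ for all $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} the intersection of a chain $(\Qc^\alpha)$ of stable subsets of $\mathfrak X_k$ is stable. Reorder the coordinates so that $\tau_1\le\dots\le\tau_k$. Call a tail $(x_{i+1},\dots,x_k)$ \emph{admissible} if every $\Qc^\alpha$ has an element with this tail. The empty tail is admissible. We claim that an admissible tail with $i\ge1$ can be extended by one coordinate to an admissible tail.

Let $\mathcal G^\alpha\subseteq\Fc_{\tau_i}$ be the set of $i$th coordinates of the elements of $\Qc^\alpha$ that have the given tail. It is non--empty. Pasting such elements at time $\tau_i$ preserves their common tail, so $\mathcal G^\alpha$ is closed under pasting along countable $\Fc_{\tau_i}$--measurable partitions.

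In particular $\mathcal G^\alpha$ is closed under countable unions. Indeed, $\bigcup_lG_l$ is obtained by using $G_l$ on $G_l\setminus\bigcup_{l'<l}G_{l'}$, and $G_1$ elsewhere. The same argument applied to complements shows that it is closed under countable intersections. Hence $\mathcal G^\alpha$ contains its essential infimum $\underline G^\alpha$ and its essential supremum $\overline G{}^\alpha$. It also contains every $G\in\Fc_{\tau_i}$ between them, as one sees by using $\overline G{}^\alpha$ on $G$ and $\underline G^\alpha$ on its complement.

The sets $\mathcal G^\alpha$ form a chain, so $\underline G^\alpha\subseteq\overline G{}^{\alpha'}$ for all $\alpha,\alpha'$. Therefore $x_i:=\esssup_\alpha\underline G^\alpha$ belongs to every $\mathcal G^\alpha$, which proves the claim.

By induction, every admissible tail is the tail of an element of $\bigcap_\alpha\Qc^\alpha$. In particular the intersection is non--empty. If we paste elements of the intersection at a time $t$, the coordinates with $\tau_i\ge t$ form a tail. This tail is admissible because each $\Qc^\alpha$ is stable. So the intersection is stable.

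\medskip
\textbf{Step 2:} consider the sequences $(\Qc_k)_{k\ge1}$ of stable sets with
\[
\Qc_k\subseteq\pi_k\mathcal P_k,\qquad\pi_k\Qc_{k+1}\subseteq\Qc_k,
\]
ordered by termwise inclusion. The sequence $(\pi_k\mathcal P_k)$ is one of them. By Step 1, every chain has a lower bound, so Zorn's lemma gives a minimal sequence $(\Qc_k)$. The sequence $(\pi_k\Qc_{k+1})_{k\ge1}$ has the same properties and lies below $(\Qc_k)$. By minimality, $\pi_k\Qc_{k+1}=\Qc_k$ for all $k$. We can thus choose recursively $y^k\in\Qc_k$ with $\pi_ky^{k+1}=y^k$, and then $x^k\in\mathcal P_k$ with $\pi_kx^k=y^k$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:feedback}}]
The continuity in $s$ and the estimate \eqref{eq:apriori} follow from Lemma \ref{lem:frozen} and Proposition \ref{prop:apriori}. It remains to prove Theorem \ref{thm:feedback}, which contains the existence part of Theorem \ref{thm:main}.

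\medskip
\textbf{Step 1:} convergence at dyadic points. Enumerate the quadruples $(s,t,\iota,q)\in D^2\times\{1,\dots,d\}\times\mathbb Q$ by $i\ge1$. For the $i$th quadruple let $\tau_i:=t$, and let $x_i[\theta]\in\Fc_t$ be the event that the $\iota$th component of $Y^s_t[\theta]$ is at most $q$. By Lemma \ref{lem:paste}, the decreasing sets $\mathcal P_k:=\{x[\theta]:\theta\in\Uc_k\}$ are stable. Lemma \ref{lem:selection} gives $\theta^k\in\Uc_k$ such that, for each $i$, the event $x_i[\theta^k]$ is eventually independent of $k$.

Denote the corresponding frozen families by $(Y^{k,s},Z^{k,s},N^{k,s})$ and their drifts by $g^{k,s}$. For $(s,t)\in D^2$, almost surely no rational number lies strictly between the lower and upper limits of a component of $Y^{k,s}_t$. By \eqref{eq:bound} and Lemma \ref{lem:chain}, $|Y^{k,s}_t|^p\le CR_t$. Hence $Y^{k,s}_t$ converges almost surely and in $L^p$ as $k\to\infty$.

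\medskip
\textbf{Step 2:} convergence of the diagonals. Fix $s\in D$ and $j\ge0$. Apply \eqref{eq:lin} to the difference of the $k$th and $k'$th solutions on each $I\in\Ic_j$. By Lemma \ref{lem:chain}$(i)$, each of the two drifts satisfies $(\int_I|g^s_r|\d r)^p\le CG_I$. Summing over $I$ with \eqref{eq:split}, \eqref{eq:Gsum} and \eqref{eq:bound}, we find
\[
\|\Theta^{k,s}-\Theta^{k',s}\|_{2,p}^p\le C\sum_{t\in D_j}\|Y^{k,s}_t-Y^{k',s}_t\|_p^p+C\big(\delta_j+h_j^{p-1}\big)\E[\Lambda].
\]
Letting $k,k'\to\infty$ and then $j\to\infty$ shows that $(\Theta^{k,s})_k$ is a Cauchy sequence in $\Lb^{2,p}$. By Lemma \ref{lem:chain}$(ii)$ and \eqref{eq:bound}, for every $j$,
\[
\Big\|\sup_s|\Theta^{k,s}-\Theta^{k',s}|\Big\|_{2,p}\le\sum_{s\in D_j}\|\Theta^{k,s}-\Theta^{k',s}\|_{2,p}+C\epsilon_j\E[\Lambda]^{1/p}.
\]
Since $\epsilon_j\to0$, there is a progressively measurable $C([0,T];\K)$--valued process $\bar\Theta$ such that
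\[
\Big\|\sup_s|\Theta^{k,s}-\bar\Theta^s|\Big\|_{2,p}\longrightarrow0 .
\]
Moreover $\|e[\theta^k]\|_{2,p}^p\le\E[\Lambda]/k$. Hence $\theta^k$ converges in $\Lb^{2,p}$ to the process $\theta_r:=\bar\Theta^r_r$. After passing to a subsequence, both convergences hold a.e., and $\sup_s|\Theta^{k,s}|+|\theta^k|$ is dominated by a single process in $\Lb^{2,p}$.

\medskip
\textbf{Step 3:} the control. Let $a^k_r:=a^\star_r(\theta^k_r)$, and let $(\phi_i)$ be dense in the unit ball of $C(A)$. The map $\nu\mapsto(2^{-i}\int\phi_i\d\nu)_{i\ge1}$ is an affine homeomorphism from $\Prob(A)$ onto a compact convex subset of $\ell^2$. Through it, $(\delta_{a^k})$ is a bounded sequence in the Hilbert space of square--integrable, progressively measurable, $\ell^2$--valued processes. By weak compactness and Mazur's lemma, there are finite deterministic convex combinations
\[
\mu^k:=\sum_{l\ge k}c^k_l\,\delta_{a^l}
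\]
that converge a.e.\ to a relaxed control $\mu$.

Fix $(r,\omega)$ at which all these convergences hold, and let $\eps>0$. For $k$ large, $\mu^k_r$ is carried by the closure of $\{a^\star_r(\theta'):|\theta'-\theta_r|<\eps\}$. By the portmanteau theorem, so is $\mu_r$. Letting $\eps\downarrow0$ gives $\mu_r(A^\star_r(\theta_r))=1$.

\medskip
\textbf{Step 4:} the equation. Fix $s\in[0,T]$. The map $(w,\theta,a)\mapsto f_r(s,w,\theta,a)$ is uniformly continuous on compact sets. Therefore, a.e.,
\[
\sum_{l\ge k}c^k_l\,g^{l,s}_r=\sum_{l\ge k}c^k_l\,f_r\big(s,\Theta^{l,s}_r,\theta^l_r,a^l_r\big)\longrightarrow\bar g^s_r:=f_r\big(s,\bar\Theta^s_r,\theta_r,\mu_r\big).
\]
By \eqref{eq:g0} and dominated convergence, this limit also holds in $\Lb^{1,p}$. Let $(Y^s,Z^s,N^s)$ be the solution with terminal value $\xi(s)$ and drift $\bar g^s$. By \eqref{eq:lin}, it is the limit of $\sum_lc^k_l(Y^{l,s},Z^{l,s},N^{l,s})$, so that $\Theta^s=\bar\Theta^s$ a.e.

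It follows that $(Y,Z,N)$ is the family frozen at $(\theta,\mu)$. Its continuous version agrees a.e.\ with $\bar\Theta$ for all $s\in D$ simultaneously, and hence for all $s\in[0,T]$. Its diagonal is therefore $\theta$, and its defect is zero. Together with Step 3, this completes the proof.
\end{proof}

\end{document}
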